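# A short proof that the Auslander–Reiten and grade bijections characterise Auslander–Gorenstein algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klász, Kleinau, Marczinzik and Marquardt proved that a finite dimensional algebra is Auslander–Gorenstein if and only if it has an Auslander–Reiten bijection, if and only if it is Iwanaga–Gorenstein and has a grade bijection. We give a short, self-contained proof of the whole theorem, including the agreement of the two bijections. The main tool is one inequality, obtained by the textbook argument for the Auslander–Buchsbaum formula. No earlier result on the Auslander condition is used.

## 1. Introduction

Let $A$ be a nonzero finite dimensional algebra over a field $K$, and let $D=\operatorname{Hom}_K(-,K)$. Modules are finitely generated right modules unless stated otherwise, and isomorphic simple modules are identified. Hom, Ext and $\otimes$ are taken over $A$, and $\dim$ over $K$. For a simple module $S$, let $P(S)$ be its projective cover and $I(S)$ its injective envelope. We write $P_\bullet(X)$ and $I^\bullet(X)$ for the minimal projective resolution and the minimal injective coresolution of a module $X$.

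The algebra $A$ is *Iwanaga–Gorenstein* if $\operatorname{id}A_A=\operatorname{id}{}_AA<\infty$. It is *Auslander–Gorenstein* if it also satisfies the *Auslander condition*: $\operatorname{pd}I^i(A)\le i$ for all $i\ge0$.

For a nonzero module $X$ of finite projective dimension $d$, put
$$\psi(X)=P_d(X).$$
This is a nonzero projective module. The *grade* of a simple module $S$ is
$$g_S=\inf\{i\ge 0\mid \operatorname{Ext}^i(S,A)\ne0\}.$$
If $g_S$ is finite, put
$$h(S)=\operatorname{top}D\operatorname{Ext}^{g_S}(S,A)\cong D\operatorname{soc}\operatorname{Ext}^{g_S}(S,A).$$
This is a nonzero semisimple module.

**Theorem** ([KKMM, Theorem 2.1]). *The following are equivalent.*

1. *$A$ is Auslander–Gorenstein.*
2. *$A$ is Iwanaga–Gorenstein, every $h(S)$ is simple, and $h$ is a permutation of the simple modules.*
3. *Every indecomposable injective module $I$ has finite projective dimension, every $\psi(I)$ is indecomposable, and $\psi$ is a bijection from the isomorphism classes of indecomposable injective modules to those of indecomposable projective modules.*

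*In this case $\psi(I(S))\cong P(h(S))$ for every simple module $S$.*

In (2) the grades are automatically finite. We reprove this as well.

### Previous work

Auslander and Reiten proved (1)⇒(3) [AR, Proposition 5.4], and Iyama proved (1)⇒(2) [I]. The formula $\psi(I(S))\cong P(h(S))$ is due to Klász, Marczinzik and Thomas [KMT]. The implication (3)⇒(1) was conjectured by Marczinzik (see [KM]) and proved for monomial algebras by Klász [K].

The only proof of the full theorem that I know of is that of [KKMM]. It runs (1)⇒(2)⇒(3)⇒(1).

- The implication (1)⇒(2) and the formula are quoted from [I] and [KMT].
- The implication (2)⇒(3) rests on a chain of lemmas about a truncation of the dual of a projective resolution.
- For (3)⇒(1), a separate lemma and a simultaneous induction on two statements give the Auslander condition for $A^{\mathrm{op}}$. The proof then quotes the left–right symmetry of that condition [FGR, Theorem 3.7]. It also quotes the theorem that, under that condition, finite self-injective dimension on one side implies it on the other [AR, Corollary 5.5(b)].

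Shen [S2, Lemma 4.1 and Theorem 4.5] recast the truncation argument in terms of Tor and used it to pass directly from the grade bijection to the Auslander condition, in the wider setting of Noether algebras. That paper also takes the results of [I] and [FGR] as inputs, and its characterisation does not involve condition (3).

### What is new

The contribution of this note is the proof. We run the cycle in the opposite direction, (1)⇒(3)⇒(2)⇒(1), using the inequality
$$\dim\operatorname{Hom}\bigl(\psi(X),h(R)\bigr)\le\dim\operatorname{Ext}^{\,g_R-\operatorname{pd}X}(R,X).$$
It holds over every finite dimensional algebra, whenever $\psi(X)$ and $h(R)$ are defined. For injective $X$ it is essentially contained in [KKMM, §2.1] and [S2, Lemma 4.1]. The simplification comes from three observations.

- The inequality follows, for all $X$, from one dimension shift along the resolution of $X$. This removes the dual complex and its truncation.
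- For injective $X$ it determines $h$ from $\psi$ just as well as $\psi$ from $h$. This removes the simultaneous induction and the appeals to [FGR], [I] and [KMT].
- For $X$ a cosyzygy of $A$ it bounds $\operatorname{id}A_A$. This removes the appeal to [AR, Corollary 5.5(b)].

We also include a one-paragraph proof of the classical implication (1)⇒(3). Sections 2 and 3 therefore prove the entire theorem from the definitions, and the citations in them serve only to give credit.

## 2. The inequality

We put $\operatorname{Ext}^i=0$ for $i<0$, so that long exact sequences hold in all integer degrees.

**Lemma.** *Let $R$ be a simple module and $X$ a nonzero module of finite projective dimension $d$.*

*(a) If $\operatorname{Hom}(R,X)\neq0$, then $g_R\le d$.*

*(b) If $g_R$ is finite, then $\dim\operatorname{Hom}(\psi(X),h(R))\le\dim\operatorname{Ext}^{g_R-d}(R,X)$.*

Part (a) is known; see [S1, Lemma 2.1]. The proof adapts the usual proof of the Auslander–Buchsbaum formula [M, Theorem 19.1]. For a version of that formula over Auslander–Gorenstein algebras, see [S3].

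*Proof.* Write $P_j=P_j(X)$, with $P_{-1}=0$, and let $\partial\colon P_d\to P_{d-1}$ be the differential. Fix an integer $g$ with $0\le g\le g_R$, and consider the left module $E=\operatorname{Ext}^g(R,A)$. We claim that
$$\operatorname{Ext}^{g-d}(R,X)\cong\ker\bigl(\partial\otimes1\colon P_d\otimes E\to P_{d-1}\otimes E\bigr).\tag{$*$}$$

The natural map $P\otimes E\to\operatorname{Ext}^g(R,P)$ is an isomorphism for $P=A$, and hence for every projective module $P$. This proves $(*)$ if $d=0$. Let $d\ge1$. Since $\operatorname{Ext}^i(R,P_j)=0$ for all $i<g$, the syzygy sequences $0\to\Omega^{j+1}X\to P_j\to\Omega^jX\to0$ give
$$\operatorname{Ext}^{g-d}(R,X)\cong\cdots\cong\operatorname{Ext}^{g-1}(R,\Omega^{d-1}X)\cong\ker\bigl(\operatorname{Ext}^g(R,P_d)\to\operatorname{Ext}^g(R,P_{d-1})\bigr),$$
which is $(*)$.

(a) If $g_R>d$, take $g=d$. Then $E=0$, so $(*)$ gives $\operatorname{Hom}(R,X)=0$.

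(b) Take $g=g_R$. As $P_d$ is projective, $P_d\otimes\operatorname{soc}E$ is a subspace of $P_d\otimes E$. It lies in the kernel of $\partial\otimes 1$, because $\partial(P_d)\subseteq P_{d-1}\operatorname{rad}A$ by minimality, and $\operatorname{rad}A$ annihilates $\operatorname{soc}E$. So it embeds in $\operatorname{Ext}^{g-d}(R,X)$. By tensor–Hom adjunction, its dual is
$$D(P_d\otimes\operatorname{soc}E)\cong\operatorname{Hom}(P_d,D\operatorname{soc}E)\cong\operatorname{Hom}(\psi(X),h(R)).\qquad\square$$

## 3. Proof of the theorem

For a module $Y$, define the cosyzygies $C^j=C^j(Y)$ by $C^0=Y$ and the exact sequences
$$0\to C^j\to I^j(Y)\to C^{j+1}\to0 .$$
We use two standard consequences of minimality.

**(F1)** *If $T$ is simple, then $\operatorname{Ext}^i(Y,T)\cong\operatorname{Hom}(P_i(Y),T)$ and $\operatorname{Ext}^i(T,Y)\cong\operatorname{Hom}(T,I^i(Y))$.* Indeed, both Hom complexes have zero differential.

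**(F2)** *If $C^m\ne0$, then $\operatorname{pd}C^m\ge m$.* Indeed, for $m\geq 1$ the proper essential extension $C^{m-1}\subset I^{m-1}(Y)$ does not split, so $\operatorname{Ext}^m(C^m,Y)\cong\operatorname{Ext}^1(C^m,C^{m-1})\ne0$.

Put $d_S=\operatorname{pd}I(S)$. By duality, $\operatorname{id}{}_AA=\max_S d_S$. Under (2) or (3), all $d_S$ are therefore finite, and then all $g_S$ are finite by Lemma (a). Apply Lemma (b) to $X=I(S)$. Since $I(S)$ is injective with socle $S$, we obtain, for all simple modules $R$ and $S$,
$$\dim\operatorname{Hom}\bigl(\psi(I(S)),h(R)\bigr)\le
\begin{cases}\dim\operatorname{End}(S)&\text{if }R=S\text{ and }g_S=d_S,\\ 0&\text{otherwise.}\end{cases}\tag{$**$}$$

### (2)⇒(1)

Let $S$ be simple. The module $\psi(I(S))$ has a simple quotient, which by (2) is $h(R)$ for some $R$. So $(**)$ gives $d_S=g_S$. If $I(S)$ is a summand of $I^i(A)$, then $\operatorname{Ext}^i(S,A)\ne0$ by (F1), and so $d_S=g_S\le i$. Hence $\operatorname{pd}I^i(A)\le i$.

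### (3)⇒(2), and the formula

Write $\psi(I(S))\cong P(\sigma S)$, where $\sigma$ is a permutation of the simple modules. By $(**)$, the semisimple module $h(R)$ has no summand $\sigma S$ with $S\ne R$. Hence $h(R)\cong(\sigma R)^{m_R}$ for some $m_R\ge1$. Now $(**)$ with $S=R$ gives $g_R=d_R$ and
$$m_R\dim\operatorname{End}(\sigma R)\le\dim\operatorname{End}(R).$$
Sum over $R$. Since $\sigma$ is a permutation, every $m_R$ equals $1$. (This way of removing multiplicities is adapted from [KKMM].) Thus $h=\sigma$ is a permutation of the simple modules, and $\psi(I(S))\cong P(h(S))$.

It remains to show that $\operatorname{id}A_A$ equals the finite number
$$n=\operatorname{id}{}_AA=\max_S d_S=\max_S g_S.$$
Some simple module has grade $n$, so $\operatorname{id}A_A\ge n$.

Let $X$ be any nonzero module of finite projective dimension $d$. Then $\psi(X)$ has a simple quotient, which is $h(R)$ for some $R$. By Lemma (b), $\operatorname{Ext}^{g_R-d}(R,X)\neq0$, so $d\le g_R\le n$. Now $C^{n+1}(A)$ has finite projective dimension, because $A$ and all injective modules do. If it were nonzero, its projective dimension would be at most $n$, contradicting (F2). Hence $\operatorname{id}A_A\le n$.

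### (1)⇒(3)

As in [AR], we find the inverse of $\psi$ at the end of an injective coresolution.

Let $P$ be indecomposable projective, and put $m=\operatorname{id}P<\infty$, $C^j=C^j(P)$ and $I^j=I^j(P)$. Since $I^j$ is a summand of $I^j(A)$, we have $\operatorname{pd}I^j\le j$. For every simple module $T$ we therefore have exact sequences
$$\operatorname{Ext}^j(C^j,T)\to\operatorname{Ext}^{j+1}(C^{j+1},T)\to\operatorname{Ext}^{j+1}(I^j,T)=0 .$$
By (F2), the module $C^m=I^m$ has projective dimension exactly $m$. Choose an indecomposable summand $I$ of it with $\operatorname{pd}I=m$. Composing the surjections above and using (F1), we get
$$\operatorname{Hom}(P,T)\twoheadrightarrow\operatorname{Ext}^m(C^m,T)\twoheadrightarrow\operatorname{Ext}^m(I,T)\cong\operatorname{Hom}(\psi(I),T).$$
So each $P(T)$ occurs as a summand of $\psi(I)$ at most as often as it occurs in $P$. As $\psi(I)\ne0$ and $P$ is indecomposable, $\psi(I)\cong P$.

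Thus every indecomposable projective module is $\psi(I)$ for some indecomposable injective module $I$. There are equally many isomorphism classes of each kind, and their number is finite. Hence every indecomposable injective module occurs exactly once in this way, which is (3). $\square$

## 4. Bijectivity can be weakened

The inequality $(**)$ also gives a slightly stronger criterion, in which neither simplicity of $h(R)$ nor indecomposability of $\psi(I(S))$ is assumed.

**Corollary.** *Suppose that every injective module has finite projective dimension. Then the following are equivalent.*

*(i) $A$ is Auslander–Gorenstein.*

*(ii) Every simple module is a summand of some $h(R)$.*

*(iii) Every indecomposable projective module is a summand of some $\psi(I(S))$.*

*Proof.* By the theorem, (i) implies (ii) and (iii).

For the converses, note that $(**)$ requires only that all $d_S$ be finite. Let $\Sigma$ be the set of simple modules. Let $U_S\subseteq\Sigma$ consist of the simple quotients of $\psi(I(S))$, and let $V_S\subseteq\Sigma$ consist of the simple summands of $h(S)$. These sets are nonempty, and $U_S\cap V_R=\emptyset$ for $R\ne S$ by $(**)$. Condition (ii) says that the $V_S$ cover $\Sigma$, and condition (iii) says that the $U_S$ do.

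If the $V_S$ cover $\Sigma$, then $U_S\subseteq V_S$ for all $S$, so the $U_S$ are pairwise disjoint. As there are $|\Sigma|$ of them, they are singletons and cover $\Sigma$. The same argument applies with $U$ and $V$ exchanged. So either condition gives $U_S=V_S=\{\sigma S\}$ for a permutation $\sigma$ of $\Sigma$.

Thus $\psi(I(S))\cong P(\sigma S)^{a_S}$ with $a_S\geq 1$, and $(**)$ gives $a_S\dim\operatorname{End}(\sigma S)\le\dim\operatorname{End}(S)$. Summing over $S$ shows that every $a_S$ equals $1$. This is condition (3) of the theorem. $\square$
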